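\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}_{\psi}^{F}(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the variational inequality]{A direct proof of the variational inequality for obstacle problems with non-standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eleuteri and Passarelli di Napoli showed that solutions to obstacle problems with $(p,q)$-growth satisfy a variational inequality, however large the ratio $q/p$ is. We prove their theorem using only the convexity of the integrand and one application of Fatou's lemma, with no approximating problems and no dual problem. The proof needs neither the $(p,q)$-bounds nor strict convexity, and it gives the inequality for every competitor with finite energy.
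\end{abstract}

\maketitle

\section{Introduction}

In the regularity theory for functionals with non-standard growth, which goes back to Marcellini \cite{M89,M91}, a first difficulty is to show that minimizers are extremals. If the integrand $F$ lies between the powers $p$ and $q$, the usual bound $|F'(\xi)|\le C(1+|\xi|^{q-1})$ justifies differentiation under the integral sign only when $q$ is close to $p$.

For unconstrained problems, Carozza, Kristensen and Passarelli di Napoli \cite{CKP14,CKP15} overcame this difficulty by regularization and convex duality. Eleuteri and Passarelli di Napoli \cite{EP} carried their method over to obstacle problems. More general integrands were then treated by Koch and Kristensen \cite{KK}, by Ricc\`o and Torricelli \cite{RT}, and by Harjulehto, H\"ast\"o and Torricelli \cite{HHT}. All these proofs construct integrands $F_k\nearrow F$, solve the corresponding problems exactly or approximately, and pass to the limit in the fields $F_k'(Du_k)$. Our purpose is to prove the main theorem of \cite{EP} by working with the given minimizer alone.

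Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, and let $1<p\le q<\infty$. Given a boundary datum $u_0\in W^{1,p}(\Omega)$ and a measurable obstacle $\psi:\Omega\to[-\infty,+\infty)$, we consider the problem
\begin{equation}\label{prob}
\min\left\{\int_\Omega F(Dz)\,dx:\ z\in\K\right\},
\end{equation}
where the class
\[
\K:=\left\{z\in u_0+W^{1,p}_0(\Omega):\ z\ge\psi\text{ a.e. in }\Omega,\ F(Dz)\in L^1(\Omega)\right\}
\]
is assumed to be non-empty. In \cite{EP} the data satisfy $F(D\psi),F(Du_0)\in L^1(\Omega)$, and $F\in\mathcal C^1(\R^n)$ satisfies
\begin{gather}
\ell|\xi|^p\le F(\xi)\le L(1+|\xi|^q),\tag{H1}\\
\nu|V_p(\xi)-V_p(\eta)|^2\le F(\xi)-F(\eta)-\langle F'(\eta),\xi-\eta\rangle,\tag{H2}\\
F(\lambda\xi)\le C(\lambda)F(\xi)\tag{H3}
\end{gather}
for all $\xi,\eta\in\R^n$ and $\lambda>1$. Here $\ell,L,\nu>0$ and $V_p(\xi)=(1+|\xi|^2)^{\frac{p-2}{4}}\xi$. Of (H1) and (H2) we retain only two consequences: $F$ is non-negative and convex. We write $F^*$ for the polar of $F$.

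\begin{theorem}\label{main}
Let $F:\R^n\to[0,+\infty)$ be a convex $\mathcal C^1$ function satisfying {\rm(H3)}, and let $u\in\K$ be a solution to \eqref{prob}. Then
\begin{equation}\label{L1}
F^*(F'(Du))\in L^1(\Omega),\qquad \langle F'(Du),Du\rangle\in L^1(\Omega),
\end{equation}
the field $F'(Du)$ is integrable, and
\begin{equation}\label{div}
\dive F'(Du)\le0
\end{equation}
in the sense of distributions. Moreover, for every $z\in\K$,
\begin{equation}\label{VI}
\langle F'(Du),Dz-Du\rangle\in L^1(\Omega),\qquad
\int_\Omega\langle F'(Du),Dz-Du\rangle\,dx\ge0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{EP}, where \eqref{VI} is obtained under the further condition $F(-Dz)\in L^1(\Omega)$.\footnote{We refer throughout to the arXiv version of \cite{EP} of October 2020. The journal version expresses extremality through a duality formula, which we do not discuss.} That condition also appears in \cite{KK}. If (H1) holds, then \eqref{L1} gives $F'(Du)\in L^{q'}(\Omega;\R^n)$ with $q'=\frac q{q-1}$; see \eqref{polarq}.

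It is remarked in \cite{EP} that (H3) can be replaced by $F(cDu_0)\in L^1(\Omega)$ for some $c>1$. With the normalization $u_0\ge\psi$ adopted there, this is the case $w=u_0$ of the next result. Remark \ref{example} shows that the normalization cannot be omitted.

\begin{theorem}\label{nodoubling}
Theorem \ref{main} remains true if {\rm(H3)} is replaced by the assumption that $F(cDw)\in L^1(\Omega)$ for some $w\in\K$ and some $c>1$.
\end{theorem}

Since \eqref{VI} holds for all competitors with finite energy, the difference quotient method can be applied to $u$ itself. In this way we also recover the regularity statement of \cite[Theorem 1.3]{EP}. The other assertions of that theorem are contained in Theorem \ref{main}.

\begin{theorem}\label{reg}
Let $F\in\mathcal C^1(\R^n)$ satisfy {\rm(H1)--(H3)} with $q<\frac{np}{n-1}$, and let $D\psi\in W^{1,q}_{\loc}(\Omega;\R^n)$. Then the solution $u$ to \eqref{prob} belongs to $W^{1,q}_{\loc}(\Omega)$.
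\end{theorem}

We close with a comment on the method. In \cite{EP} the integrability \eqref{L1} is established first, and the estimates behind it are used to reach \eqref{VI}. We begin with \eqref{VI}, which requires no information on the size of $F'(Du)$. Along the segment from $u$ to $z$, convexity bounds the difference quotients of the integrand from above, and minimality bounds their integrals from below. These two bounds suffice to pass to the limit.

The tools are classical, and we claim no novelty for them. Variations along segments and the monotonicity of difference quotients are standard in Convex Analysis and in the theory of convex integral functionals; see \cite[Chapter II]{ET} and \cite[Section 23]{R}. Direct approaches to the unconstrained Euler--Lagrange equation under general growth were developed by Cellina \cite{C} and by Degiovanni and Marzocchi \cite{DM}; see also \cite[Section 3]{MNP}. That $F(cDu)\in L^1$, for some $c>1$, implies $\langle F'(Du),Du\rangle\in L^1$ is noted, for instance, in \cite{HHT}. The comparison with $cDw$ in Section \ref{sec4} is a pointwise form of an estimate that \cite{EP,KK,RT} make for the approximating problems. The test functions and the iteration in Section \ref{sec5} come from \cite{EP,CKP14}. Our contribution is the observation that, with the steps taken in this order, the approximation can be dispensed with.

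\section{Notations and Preliminary Results}

The letter $C$ stands for a positive constant that may change from line to line.

\subsection{Convex functions and their polars}
A convex function $F\in\mathcal C^1(\R^n)$ lies above its tangent planes:
\begin{equation}\label{tangent}
\langle F'(\eta),\xi-\eta\rangle\le F(\xi)-F(\eta)\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}
Its polar is $F^*(\zeta):=\sup_{\xi\in\R^n}\big(\langle\zeta,\xi\rangle-F(\xi)\big)$. By \eqref{tangent}, for $\zeta=F'(\eta)$ the supremum is attained at $\xi=\eta$, so that
\begin{equation}\label{fenchel}
F^*(F'(\eta))=\langle F'(\eta),\eta\rangle-F(\eta).
\end{equation}
Restricting the supremum to unit vectors gives
\begin{equation}\label{polar1}
|\zeta|\le F^*(\zeta)+\max_{|\xi|=1}F(\xi).
\end{equation}
If (H1) holds, then $F^*(\zeta)+L\ge\sup_\xi\big(\langle\zeta,\xi\rangle-L|\xi|^q\big)$, that is,
\begin{equation}\label{polarq}
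|\zeta|^{q'}\le C(L,q)\big(F^*(\zeta)+L\big).
\end{equation}

\subsection{Besov embeddings}
For $h\in\R^n$ we write $\tau_hv(x):=v(x+h)-v(x)$. The following standard embeddings (see \cite[Sections 30--32]{T}) are used only for Theorem \ref{reg}.

\begin{lemma}\label{besov}
{\rm(i)} Let $1<r<q$ and $\alpha:=1-n\big(\frac1r-\frac1q\big)>0$. If $v\in W^{1,r}_{\loc}(\Omega)$, then on every ball $B\Subset\Omega$ we have $\|\tau_hv\|_{L^q(B)}=O(|h|^\alpha)$ as $h\to0$.

{\rm(ii)} Let $0<\alpha<1$ and $v\in L^2_{\loc}(\Omega)$. If on every ball $B\Subset\Omega$ we have $\int_B|\tau_hv|^2\,dx=O(|h|^\alpha)$ as $h\to0$, then $v\in L^s_{\loc}(\Omega)$ for $1\le s<\frac{2n}{n-\alpha}$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

From now on we write $\sigma:=F'(Du)$.

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1. The variational inequality.}\quad
Let $z\in\K$ and $0<t\le1$. Since $F$ is convex and non-negative, $u+t(z-u)\in\K$. Hence the function
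\[
g_t:=\frac{F(Du+t(Dz-Du))-F(Du)}{t}
\]
is integrable, and $\int_\Omega g_t\,dx\ge0$ by the minimality of $u$. By convexity $g_t\le g_1$. Moreover $g_t\to g:=\langle\sigma,Dz-Du\rangle$ a.e.\ as $t\to0$. Fatou's lemma, applied to $g_1-g_t\ge0$, gives
\[
\int_\Omega(g_1-g)\,dx\le\liminf_{t\to0}\int_\Omega(g_1-g_t)\,dx\le\int_\Omega g_1\,dx<+\infty.
\]
As $g_1-g\ge0$, it follows that $g\in L^1(\Omega)$, and then that $\int_\Omega g\,dx\ge0$. This is \eqref{VI}.

\medskip
{\it Step 2. The integrability.}\quad
Taking $\eta=Du$ in \eqref{tangent}, first with $\xi=0$ and then with $\xi=2Du$, we get
\begin{equation}\label{sandwich}
F(Du)-F(0)\le\langle\sigma,Du\rangle\le F(2Du)-F(Du).
\end{equation}
By (H3) we have $F(2Du)\in L^1(\Omega)$, and so $\langle\sigma,Du\rangle\in L^1(\Omega)$. Then $F^*(\sigma)\in L^1(\Omega)$ by \eqref{fenchel}, and $|\sigma|\in L^1(\Omega)$ by \eqref{polar1}.

\medskip
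{\it Step 3. The sign of the divergence.}\quad
Let $\varphi\in\mathcal C_0^\infty(\Omega)$, $\varphi\ge0$. Then $u+\varphi\in\K$, because
\[
F(Du+D\varphi)\le\tfrac12F(2Du)+\tfrac12F(2D\varphi)\in L^1(\Omega).
\]
Step 1 with $z=u+\varphi$ gives $\int_\Omega\langle\sigma,D\varphi\rangle\,dx\ge0$, which is \eqref{div}.
\end{proof}

\section{Proof of Theorem \ref{nodoubling}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{nodoubling}]
Step 1 above did not use (H3). So \eqref{VI} holds, and in particular $g:=\langle\sigma,Dw-Du\rangle\in L^1(\Omega)$. By \eqref{tangent},
\[
(c-1)\langle\sigma,Du\rangle=\langle\sigma,cDw-Du\rangle-cg\le F(cDw)-F(Du)-cg.
\]
The right-hand side is integrable. Together with the first inequality in \eqref{sandwich}, this gives $\langle\sigma,Du\rangle\in L^1(\Omega)$. As before, $F^*(\sigma)$ and $|\sigma|$ are then integrable.

Now let $\varphi\in\mathcal C_0^\infty(\Omega)$, $\varphi\ge0$, and $s>0$. Then $w+s\varphi\in\K$, because
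\[
F(Dw+sD\varphi)\le\frac1c\,F(cDw)+\frac{c-1}{c}\,F\Big(\frac{cs}{c-1}D\varphi\Big)\in L^1(\Omega).
\]
Hence \eqref{VI} yields $\int_\Omega g\,dx+s\int_\Omega\langle\sigma,D\varphi\rangle\,dx\ge0$. Dividing by $s$ and letting $s\to+\infty$, we obtain \eqref{div}.
\end{proof}

\begin{remark}\label{example}
The requirement $w\ge\psi$ cannot be dropped, even if (H1) and (H2) hold, $F(D\psi)\in L^1(\Omega)$ and $w=u_0=0$. Let $t_j=2^{2^j}$ and $F(\xi)=f(|\xi|)$, where
\[
f(0)=0,\qquad f'(t)=2t+\sum_{j\ge1}t_j^2\min\{(t-t_j+1)^+,1\}.
\]
Then (H1) and (H2) hold with $p=2$ and $q=3$, while $f(t_j)\le4t_j^2$ and $f'(t_j)\ge t_j^2$. Put $r_0=0$ and $r_j=r_{j-1}+t_j^{-3}$, and let $\Omega$ be the ball with center $0$ and radius $\lim_j r_j$. Let $\psi\in W^{1,2}_0(\Omega)$ be the radial function with $D\psi=-t_j\,x/|x|$ for $r_{j-1}<|x|<r_j$. The bounds on $f(t_j)$ and $f'(t_j)$ give
\[
F(D\psi)\in L^1(\Omega),\qquad\langle F'(D\psi),D\psi\rangle\notin L^1(\Omega).
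\]
Yet $\psi$ solves \eqref{prob}. Indeed, let $F_k(\xi)=\int_0^{|\xi|}\min\{f'(t),k\}\,dt$. Then $F_k'(D\psi)=-a_k(|x|)\,x/|x|$ with $a_k$ non-negative, bounded and non-decreasing, so that $\dive F_k'(D\psi)\le0$. For $z\in\K$, testing with $z-\psi\ge0$ and using \eqref{tangent} for $F_k$, we find
\[
\int_\Omega F_k(D\psi)\,dx\le\int_\Omega F_k(Dz)\,dx\le\int_\Omega F(Dz)\,dx,
\]
and the claim follows by monotone convergence.
\end{remark}

\section{Proof of Theorem \ref{reg}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{reg}]
By assumption $\delta:=\frac1q-\frac{n-1}{np}>0$. We show that if $u\in W^{1,r}_{\loc}(\Omega)$ with $p\le r<q$, then $u\in W^{1,s}_{\loc}(\Omega)$ with $\frac1s=\frac1r-\delta$. Starting from $r=p$, this reaches an exponent at least $q$ in finitely many steps.

Since $n\big(\frac1p-\frac1q\big)<\frac1p<1$, we have $\alpha:=1-n\big(\frac1r-\frac1q\big)\in(0,1)$. Fix a ball $B\Subset\Omega$ and $\chi\in\mathcal C_0^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $B$. For small $h$ put $\varphi:=\chi\,\tau_h(u-\psi)\in W^{1,p}_0(\Omega)$, extended by zero. Then
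\[
D\varphi=\chi\,\tau_hDu+E,\qquad E:=\tau_h(u-\psi)D\chi-\chi\,\tau_hD\psi.
\]
By Lemma \ref{besov}(i) and the assumption on $\psi$, we have $\|E\|_{L^q(\Omega)}\le C|h|^\alpha$.

The functions $z_1:=u+\varphi$ and $z_2:=u-\varphi(\cdot-h)$ belong to $\K$. Indeed,
\begin{align*}
z_1-\psi&=(1-\chi)(u-\psi)+\chi\,(u-\psi)(\cdot+h)\ge0,\\
Dz_1&=(1-\chi)Du+\chi\,Du(\cdot+h)+E,
\end{align*}
and convexity, (H3) and (H1) give
\[
F(Dz_1)\le C\big(F(Du)+\chi F(Du(\cdot+h))+1+|E|^q\big)\in L^1(\Omega).
\]
The same applies to $z_2$, with $\chi$ and $h$ replaced by $\chi(\cdot-h)$ and $-h$.

We write \eqref{VI} for $z_1$ and $z_2$, translate the variable in the second integral, and add. The result is $\int_\Omega\langle\tau_h\sigma,D\varphi\rangle\,dx\le0$. By \eqref{L1} and \eqref{polarq} we have $\sigma\in L^{q'}(\Omega;\R^n)$. Hence (H2) and H\"older's inequality give
\begin{align*}
2\nu\int_B|\tau_hV_p(Du)|^2\,dx&\le\int_\Omega\chi\,\langle\tau_h\sigma,\tau_hDu\rangle\,dx\le-\int_\Omega\langle\tau_h\sigma,E\rangle\,dx\\
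&\le2\|\sigma\|_{L^{q'}(\Omega)}\|E\|_{L^q(\Omega)}\le C|h|^\alpha.
\end{align*}
As $1+|V_p(\xi)|^2$ is comparable to $1+|\xi|^p$, Lemma \ref{besov}(ii) shows that $u\in W^{1,s}_{\loc}(\Omega)$ for $1\le s<\frac{np}{n-\alpha}$. Finally,
\[
\frac{n-\alpha}{np}=\frac{n-1}{np}+\frac1p\Big(\frac1r-\frac1q\Big)<\frac{n-1}{np}+\frac1r-\frac1q=\frac1r-\delta,
\]
so the choice $\frac1s=\frac1r-\delta$ is allowed.
\end{proof}

\end{document}
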